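# Two-Way Counter Automata Can Be Made Halting and Reversible

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-way deterministic automaton with one counter may reject its input by running forever. Sipser's backward search, the standard way to remove infinite computations, fails for this model because infinitely many configurations can lead to acceptance. We prove that every such automaton with $s$ states is nevertheless equivalent to one with $O(s^2)$ states that halts on every input and is reversible. Hence the two-way deterministic counter languages are closed under complement, and the reversible simulation of Yamasaki, Kobayashi, and Imai needs no restriction on the automaton. The construction also extends Sipser's halting theorem to Turing machines with an auxiliary counter, for every space bound.

## 1 Introduction

To complement a deterministic machine, one exchanges its accepting and rejecting states. This works only if the machine always stops. A machine with enough memory can be stopped by a clock, but finite automata and machines working in sublogarithmic space have no room for one. For them, closure under complement requires a different way of removing infinite computations.

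**Backward Search.** Sipser [15] found such a way. The configurations that lead to the accepting one form a tree, and a depth-first traversal of this tree tests whether it contains the initial configuration. The traversal needs no additional storage, and it can be made reversible [11, 13]. Its termination rests on the tree being finite.

**Counter Automata.** A *two-way deterministic one-counter automaton* (2DCA) is a two-way finite automaton with a counter that it can increment, decrement, and test for zero. It is the special case of the two-way pushdown automaton [9] with a single stack letter. It is strictly weaker than the pushdown model [5] and than its own nondeterministic version [3].

The counter is at most linear in the input length along a halting run. The automaton has no direct way of enforcing this bound, since comparing the counter with the input length loses the position of the head. Both the forward run and the backward search may therefore escape to infinity. To our knowledge, it has remained open whether 2DCAs can be made halting, and whether their languages are closed under complement.

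**The Main Result.** We answer both questions positively.

**Theorem 1.1.** *For every 2DCA with $s$ states there is an equivalent reversible 2DCA with $O(s^2)$ states that halts on every input, with its head on the left endmarker and its counter at zero. The same holds for the complement of its language. The bound on the number of states does not depend on the alphabet.*

**Beyond Finite Control.** Because the number of states grows only polynomially, the construction still applies when the states are the contents of a worktape. We obtain that deterministic Turing machines with an auxiliary counter can be made halting with no increase in space (Theorem 8.1). The space bound may be sublogarithmic and need not be constructible.

**The Proof Technique.** We first transform the automaton so that it cannot change its counter too many times without seeing zero, even when started from an unreachable configuration. The backward search then terminates. The main tool is a test that singles out one point on each cycle of a reversible two-way finite automaton. It uses neither a pebble nor the counter, and it returns the head to its starting cell.

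**Related Work on Halting and Reversibility.** Sipser's method has been refined for two-way finite automata [7], tree-walking automata [14], and graph-walking automata [12]. All these models have finitely many configurations on each input.

The closest work is by Yamasaki, Kobayashi, and Imai [17]. They extend the traversal of Kondacs and Watrous [11] to 2DCAs and obtain a reversible simulation under an additional restriction. Their simulation traverses the tree rooted at the halting configuration, which in the unrestricted model can be infinite. Reversing a run by flipping a direction flag, and lifting a run to a taller stack, are also basic tools for token machines [1].

**Related Work on Walking Along Curves.** Blum and Kozen [2] recognize a complete trip around a wall of a maze by an extreme point of that wall. Cycle leaders play a similar role in permuting arrays in place [6]. Our test is a variant of the mountain-climbing argument [8, 16]. Two synchronized runs stored as a pair of states also appear in the tree-outline construction of Dartois, Fournier, Jecker, and Lhote [4]. The technique of Hopcroft and Ullman [10] could replace our test, at the price of exponentially many states.

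## 2 A Gentle Introduction to the Simulation

This section is informal, and the proofs do not depend on it.

**An Infinite Backward Tree.** To test whether $k\ge 1$ divides $m$ on the input $a^m b^k$, an automaton loads $m$ into its counter. It then sweeps over the block $b^k$ repeatedly, subtracting $k$ each time, and accepts if the counter reaches zero at the end of a sweep. Starting a sweep with any of the values $k,2k,3k,\dots$ leads to acceptance, whatever $m$ is. A backward search can climb through these values forever.

**One Side Is Always Finite.** Cut the computation each time the counter is zero, and delete the transitions taken at zero. Each finite piece of the computation is now a path from a leaf to the root of a tree. While the counter is positive the automaton behaves like a finite automaton, and this forces the tree to have at most one infinite branch. If we walk around the tree starting from the leaf, then at least one of the two directions reaches the root.

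**Knowing When to Turn Back.** The walk around the tree is reversible. Suppose that it returns to the same state and cell without seeing zero. Then this lap can be repeated forever, forwards or backwards in time. So no such lap occurs between the leaf and the root, and seeing one proves that we chose the wrong direction.

**Noticing a Lap.** The automaton cannot remember a cell. Instead, we choose one *leader* on each cycle of state–cell pairs, and we raise an alarm on meeting a leader twice with no zero in between. The alarm bounds the number of counter changes between zeros, which is what Sipser's search needs.

## 3 Counter Automata and Their Tours

Here we fix the model and recall the reversible traversal of configuration trees.

**Locations and Moves.** An input $a_1\cdots a_n$ is written between endmarkers $a_0={\vdash}$ and $a_{n+1}={\dashv}$. A *location* is a pair $x=(i,c)$ of a cell $0\le i\le n+1$ and a counter value $c\in\mathbb N$. Its *observation* is $(a_i,0)$ if $c=0$, and $(a_i,+)$ otherwise. The *origin* $(0,0)$ is the only location with observation $(\vdash,0)$.

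A *move* is a vector $m\in\{-1,0,1\}^2$. Whether $x+m$ is a location depends only on $m$ and the observation $o$ of $x$. If it is, we call $m$ *legal at* $o$.

**Automata.** A 2DCA has a finite set $Q$ of states, an initial state, a set of accepting states, and a partial transition function. The latter maps a state and an observation to a new state and a legal move. Accepting states have no transitions.

A *configuration* is a pair of a state and a location. It is *zero* or *positive* according to its counter, and *final* if it has no successor. A *run* is a sequence of consecutive configurations, starting anywhere. An input is accepted if the run from the initial state at the origin reaches an accepting state. The automaton is *halting* if this run is finite on every input.

**Orientation and Reversibility.** An automaton is *oriented* if each state $q$ has an associated move $\mu(q)=(d(q),e(q))$ such that:

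1. every transition into $q$ makes the move $\mu(q)$;
2. $q$ has a transition on $o$ only if $-\mu(q)$ is legal at $o$.

Its transitions are then given by partial maps $\delta_o:Q\rightharpoonup Q$. For oriented automata, $(q,x)$ counts as a configuration only if $x-\mu(q)$ is a location, and we require this of the initial configuration.

Any automaton can be oriented by recording its last move in its state. This multiplies the number of states by at most nine, and every run of the new automaton projects to a run of the old one.

An automaton is *reversible* if it is oriented and every $\delta_o$ is injective. A *backward step* from $(q,x)$ then consists of making the move $-\mu(q)$, reading the observation $o$, and taking the state $\delta_o^{-1}(q)$ if there is one.

**Lemma 3.1 (Normal form).** *Every 2DCA with $s$ states is equivalent to an oriented one with $O(s)$ states that accepts only with counter zero and satisfies $d(q)\ne0$ for all $q$.*

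*Proof.* Empty the counter before accepting. Replace each transition that leaves the head in place by a trip to a neighbouring cell and back. Then orient the automaton, keeping only states whose recorded move displaces the head. Give the initial state the move $(-1,0)$. ∎

**Trees.** Let $A$ be oriented, and fix a linear order on its states. All predecessors of a configuration $(q,x)$ have location $x-\mu(q)$. We call them its *children* and order them by their states. If the run from $\gamma$ is finite, the configurations leading to $\gamma$ form a finitely branching ordered tree, written $\mathsf{tree}(\gamma)$.

**The Tour.** The following construction is that of [11, 13, 15]. The automaton $T(A)$ has two states $q^\uparrow$ and $q^\downarrow$ for each state $q$ of $A$, with $\mu(q^\uparrow)=\mu(q)$ and $\mu(q^\downarrow)=-\mu(q)$. Its configurations are exactly

$$\gamma^\uparrow=(q^\uparrow,x)\qquad\text{and}\qquad\gamma^\downarrow=(q^\downarrow,x-\mu(q)),$$

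where $\gamma=(q,x)$ ranges over the configurations of $A$. Its transitions on an observation $o$ are listed below. The first two apply only when $\mu(q)$ is legal at $o$.

| Transition | Condition | Meaning |
|---|---|---|
| $q^\downarrow\mapsto p^\downarrow$ | $p$ is the least element of $\delta_o^{-1}(q)$ | enter the first child |
| $q^\downarrow\mapsto q^\uparrow$ | $\delta_o^{-1}(q)$ is empty | turn around at a leaf |
| $p^\uparrow\mapsto (p')^\downarrow$ | $p'$ immediately follows $p$ in some $\delta_o^{-1}(q)$ | enter the next sibling |
| $p^\uparrow\mapsto q^\uparrow$ | $p$ is the greatest element of $\delta_o^{-1}(q)$ | return to the parent |

We specify initial and accepting states of $T(A)$ only when we need them.

**Lemma 3.2 (Tours).**

1. *$T(A)$ is reversible.*
2. *The configurations of $T(A)$ without a successor are the $r^\uparrow$ with $r$ final in $A$. Those without a predecessor are the $r^\downarrow$ with $r$ final in $A$.*
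3. *If $\mathsf{tree}(\gamma)$ is finite, the run from $\gamma^\downarrow$ reaches $\gamma^\uparrow$. Up to that point it visits exactly the $\beta^\downarrow$ and $\beta^\uparrow$ with $\beta\in\mathsf{tree}(\gamma)$, once each.*

*Proof.* All moves in the table are legal because $A$ is oriented. Fix $o$. The state $p^\downarrow$ is a target exactly when $\delta_o(p)$ is defined, and then of a single transition, from the first or third row. When $\mu(q)$ is legal, $q^\uparrow$ is the target of a single transition, from the second or fourth row. Likewise, $p^\uparrow$ has a transition exactly when $\delta_o(p)$ is defined, and $q^\downarrow$ has one whenever $\mu(q)$ is legal. This proves the first two points. The third follows by induction on the tree. ∎

## 4 Properties of Tours

We now prove the two facts that use the storage being a single counter.

**The Skeleton.** Fix an oriented automaton and an input. A *node* is a pair $(q,i)$ such that $i$ and $i-d(q)$ are cells. The node of a configuration is obtained by forgetting its counter. The *skeleton* is the finite graph on the nodes with edges

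$$(q,i)\to(q',i+d(q'))\qquad\text{whenever }\delta_{(a_i,+)}(q)=q'.$$

Each node has at most one successor, and every step from a positive configuration follows an edge. If the automaton is reversible, each node also has at most one predecessor. The skeleton is then a disjoint union of paths and cycles.

**Lemma 4.1 (One infinite branch).** *Let $A$ be oriented, with no transitions from zero configurations, and let $r$ be final. Then $\mathsf{tree}(r)$ has at most one infinite branch.*

*Proof.* Let $r=\gamma_0\leftarrow\gamma_1\leftarrow\cdots$ be an infinite branch. The node of each $\gamma_j$ is the end of arbitrarily long paths in the skeleton, so it is reachable from a cycle. No edge leaves a cycle, so this node lies on one.

A node has at most one predecessor that lies on a cycle, and distinct children of a configuration have distinct nodes. Hence $\gamma_{j+1}$ is determined by $\gamma_j$. ∎

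**Corollary 4.2 (One finite side).** *Under the same hypotheses, let $u$ be a leaf of $\mathsf{tree}(r)$. Then $u^\downarrow\to^* r^\uparrow$ or $r^\downarrow\to^*u^\downarrow$ in $T(A)$.*

*Proof.* Let $u=u_0\to\cdots\to u_h=r$, and consider the subtrees rooted at the siblings of $u_0,\dots,u_{h-1}$. They are disjoint. By König's lemma and Lemma 4.1, at most one of them is infinite.

If all later siblings have finite subtrees, Lemma 3.2 gives $u^\downarrow\to u_0^\uparrow\to^*u_1^\uparrow\to^*\cdots\to^*r^\uparrow$. Otherwise all earlier siblings have finite subtrees, and it gives $r^\downarrow\to^*u_{h-1}^\downarrow\to^*\cdots\to^*u^\downarrow$. ∎

**Laps.** A *lap* is a run of at least one step whose configurations are all positive, and whose first and last configurations have the same node.

**Lemma 4.3 (Laps).** *Suppose that a finite run of a reversible automaton contains a lap. Then its last configuration is positive and has a successor, or its first configuration is positive and has a predecessor.*

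*Proof.* Let the lap change the counter by $D$. Adding the same natural number to all its counter values gives another lap.

If $D\ge0$, the copies raised by $D,2D,\dots$ continue the lap forever through positive configurations. By determinism, the given run follows these copies after the lap. If $D<0$, the copies raised by $|D|,2|D|,\dots$ extend the lap backwards forever. By uniqueness of predecessors, the given run follows them before the lap. ∎

## 5 Recognizing Leaders

Throughout this section, $R$ is reversible, its state set $Q$ is linearly ordered, and $d(q)\neq0$ for all $q$. We fix an input and work in the skeleton of $R$.

The *leader* of a cycle is the node with the greatest state among its nodes in its leftmost cell. Paths have no leader.

**Proposition 5.1 (Leader test).** *There is a subroutine with $O(|Q|^2)$ states that never uses the counter and has the following behaviour. Started on cell $i$ with a state $q$ such that $(q,i)$ is a node, it terminates on cell $i$, returns $q$, and reports whether $(q,i)$ is a leader.*

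The subroutine sends two *climbers* along the component of $(q,i)$, one each way. They always occupy the same cell, so a single head carries both.

**Turns.** Let $\overline Q$ be a disjoint copy of $Q$. Put $\overline{\overline q}=q$ and $d(\overline q)=-d(q)$. For each tape symbol $a$, define a partial map $\tau_a$ on $Q\cup\overline Q$ by

$$\tau_a(q)=q'\quad\text{and}\quad\tau_a(\overline{q'})=\overline q\qquad\text{whenever }\delta_{(a,+)}(q)=q'.$$

Thus barred states run $R$ backwards. The map $\tau_a$ is injective, and $\tau_a(p)=p'$ holds if and only if $\tau_a(\overline{p'})=\overline p$. We omit the subscript $a$ when it is the scanned symbol.

Suppose that $\tau p$ is defined. We say that $p$ *passes* if $d(\tau p)=d(p)$, and that it *turns* otherwise. A turning state $p$ has a *mate* $p^*=\overline{\tau p}$. The mate also turns, and

$$d(p^*)=d(p),\qquad \tau(p^*)=\overline p,\qquad p^{**}=p.$$

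Exactly one of $p$ and $p^*$ belongs to $Q$. We call it the *rank* of both.

**Pairs.** A *pair* is a triple $\pi=(p,q,i)$, where $p\neq q$ belong to $Q\cup\overline Q$, $d(p)=d(q)$, and both $i$ and $i-d(p)$ are cells. Its *reverse* is the pair $\overline\pi=(\overline p,\overline q,i-d(p))$.

The pair is a *meeting* if $p$ turns and $q=p^*$. It is *blocked* if it is a meeting or if one of $\tau p,\tau q$ is undefined. Every other pair makes one step:

| Condition | Next pair |
|---|---|
| both pass | $(\tau p,\ \tau q,\ i+d(p))$ |
| $p$ turns, and $q$ passes or has greater rank | $(\tau p,\ \overline q,\ i-d(p))$ |
| $q$ turns, and $p$ passes or has greater rank | $(\overline p,\ \tau q,\ i-d(p))$ |

Exactly one row applies, because distinct turning states of equal rank are mates. The two new states are distinct, by injectivity of $\tau$ in the first row and because $\pi$ is not a meeting in the other two. Informally, when one climber turns, the other retreats to stay with it.

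**Lemma 5.2 (Symmetry).** *If $\pi\to\pi'$, then $\overline{\pi'}\to\overline\pi$.*

*Proof.* For the first row, $\overline{\pi'}=(\overline{\tau p},\overline{\tau q},i)$. Both states pass, and $\tau$ sends them to $\overline p$ and $\overline q$.

For the second row, $\overline{\pi'}=(p^*,q,i)$. This is not a meeting, since $q\ne p$. As $p^*$ has the same rank as $p$, the second row applies again and gives $(\overline p,\overline q,i-d(p))$. The third row is symmetric. ∎

**The Test.** On a node $(q,i)$, answer *no* at once unless $q$ turns and $d(q)=-1$. Every leader meets these two conditions. If they hold, proceed as follows.

1. Start from $\pi_0=(\tau q,\overline q,i+1)$ and make steps until a blocked pair $\pi_h$ is reached.
2. Record *yes* if $\pi_h$ is a meeting whose first state belongs to $Q$. Otherwise record *no*.
3. Replace $\pi_h$ by its reverse and make steps until a blocked pair is reached. Return its second state and the recorded answer.

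The pair $\overline{\pi_0}=(q^*,q,i)$ is a meeting. By Lemma 5.2, $\pi_0$ has no predecessor, and every pair has at most one. So the run from $\pi_0$ never repeats a pair, and it is finite. By Lemma 5.2 again, the third stage visits $\overline{\pi_h},\dots,\overline{\pi_0}$. It therefore stops on cell $i$ and returns $q$.

The test uses $O(|Q|^2)$ states. It remains to show that its answer is right.

**Coordinates.** Number the nodes in the component of $v_0=(q,i)$ as $v_j=(q_j,i_j)$, with $v_j\to v_{j+1}$. For a cycle of length $L$, the indices range over $\mathbb Z$ with period $L$. For a path, they range over an interval; we then put $L=\infty$ and read congruence modulo $L$ as equality.

A climber consists of a state of the current pair together with the current cell. It is *forward at $j$* if it equals $(q_j,i_j)$, and *backward at $j$* if it equals $(\overline{q_j},i_j-d(q_j))$. We place *junction $j$* between the indices $j$ and $j+1$, in cell $i_j$. This junction is *faced* by a climber that is forward at $j$ or backward at $j+1$. The definitions give the following facts.

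- Applying $\tau$ takes a climber across the junction it faces and preserves its heading, forward or backward.
- Applying the bar reverses its heading and preserves its index.
- A turning climber that faces junction $j$ has rank $q_j$.
- A pair is a meeting exactly when its climbers face the same junction, modulo $L$, from opposite sides.

Along the run from $\pi_0$ we follow the integer indices $j$ and $k$ of the first and second climber. Initially the first is forward at $1$ and the second is backward at $0$.

A cycle has two *extreme* junctions modulo $L$. One has the index of the leader. The other has the index of the node with the greatest state in the rightmost cell. They lie in different cells, since the head moves at every step.

**Lemma 5.3 (Climbing invariant).** *Along the run from $\pi_0$:*

1. *$0<j-k<L$;*
2. *on a cycle, no climber crosses an extreme junction.*

*Proof.* For the first point, initially $j-k=1$. We never have $j\equiv k$ modulo $L$, since the climbers would then have equal states or opposite values of $d$. A step changes $j-k$ by at most two. It could therefore leave the interval only by going from $1$ to $-1$, or from $L-1$ to $L+1$. In both cases the climbers would cross the same junction from opposite sides. But such a pair is a meeting and makes no step.

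For the second point, suppose that a pair makes a step while one climber faces an extreme junction. Both climbers are in the leftmost cell of the cycle, or both are in its rightmost cell, so both turn. Their ranks differ, and the extreme junction has the greatest rank in that cell. The climber facing it therefore retreats. ∎

*Proof of Proposition 5.1.* By Lemma 5.3, there are two kinds of meeting. If the first climber is forward, then $k\equiv j+1$, so $L$ is finite and $j-k=L-1$. If it is backward, then $k\equiv j-1$, so $j-k=1$.

*Suppose that the answer is yes.* Then the component is a cycle, and the run ends with $j-k=L-1$ at junction $j$. Consider an extreme junction that is not congruent to $0$. Both climbers start between two consecutive copies $m$ and $m+L$ of it, so their indices remain in $\{m+1,\dots,m+L\}$. At the end we must have $j=m+L$, and the meeting takes place at this extreme junction.

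The meeting cannot take place at both extreme junctions, so one of them is congruent to $0$. Since $d(q_0)=-1$, the node $v_0$ is not in the rightmost cell. Hence $v_0$ is the leader.

*Suppose that $v_0$ is a leader.* The map $\tau$ is always defined along a cycle, so $\pi_h$ is a meeting. Junction $0$ is never crossed, so $j\ge1$ and $k\le0$ throughout.

If the answer were no, the run would end with $j-k=1$ and the first climber backward. This forces $(j,k)=(1,0)$ and $\pi_h=\overline{\pi_0}$. Lemma 5.2 and determinism would then give $\pi_t=\overline{\pi_{h-t}}$ for all $t$. In the middle of the run, some pair would equal its own reverse or step to its own reverse. Both are impossible, because reversal changes both headings and every step preserves at least one. ∎

## 6 The Two-Sided Search

Let $A$ be in the normal form of Lemma 3.1. Let $A^+$ be obtained by deleting its transitions from zero configurations, and put $R=T(A^+)$. Then $R$ satisfies the hypotheses of Section 5.

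We define an automaton $G$ that simulates the transitions of $A$ at zero directly and replaces each positive stretch by a search in $R$. Whenever an instruction cannot be carried out, $G$ stops without accepting.

**The Main Loop.** Here $G$ holds a state $q$ of $A$ and is at a location $x$, with observation $o$. The main loop has no transitions on a positive counter. On a zero counter it acts as follows.

- If $q$ is accepting, $G$ walks to the origin. It then enters its unique accepting state $q_{\mathrm{acc}}$ with the move $(0,0)$. This walk, too, has transitions only on a zero counter.
- If $\delta_o(q)=p$ and $e(p)=0$, then $G$ performs this transition and stays in the main loop.
- If $\delta_o(q)=p$ and $e(p)=1$, let $u=(p,x+\mu(p))$. Then $G$ starts a search from $u^\downarrow=(p^\downarrow,x)$.

In the last case $u$ has no children in $A^+$, and $u^\downarrow$ is a zero configuration.

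The initial state $q_{\mathrm{in}}$ of $G$ is a fresh state. Its only transition is taken at the origin and enters the main loop with the initial configuration of $A$.

**The Search.** The search maintains a configuration $\rho$ of $R$ and a bit $\mathsf{seen}$, initially false. The state of $\rho$ is kept in the finite control, and its location is that of $G$. The *forward phase* repeats the following iteration.

1. If $\rho$ has no successor, then $\rho=r^\uparrow$ for some $r$ that is final in $A^+$. Return $r$.
2. Otherwise replace $\rho$ by its successor.
3. If $\rho$ is zero, set $\mathsf{seen}$ to false. If it is positive, test whether its node is a leader. If so, raise an *alarm* when $\mathsf{seen}$ is true, and set $\mathsf{seen}$ to true otherwise.

An alarm resets $\mathsf{seen}$ to false and starts the *backward phase*. This phase is identical, with predecessors in place of successors and $r^\downarrow$ in place of $r^\uparrow$. An alarm in the backward phase stops $G$ without accepting.

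To *return $r$* is to resume the main loop in the configuration $r$. In the backward phase, the attempted backward step from $r^\downarrow$ has already moved $G$ to the location of $r$.

**Lemma 6.1 (Correctness of the search).** *The search from $u^\downarrow$ returns $r$ if and only if the run of $A^+$ from $u$ ends in $r$.*

*Proof.* Steps of $R$ stay within one connected component of the configuration graph of $A^+$. If a component contains a final configuration $r$, then by determinism all its configurations lead to $r$. This proves the *only if* direction.

Conversely, suppose that the run from $u$ ends in $r$. A run of positive configurations of $R$ stays in one component of the skeleton, which has at most one leader. So every alarm witnesses a lap among the configurations visited in that phase. We distinguish two cases.

*Case $u^\downarrow\to^*r^\uparrow$.* This run starts at a zero configuration and ends at one without a successor. By Lemma 4.3 it contains no lap. The forward phase raises no alarm and returns $r$.

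*Otherwise.* By Corollary 4.2 we have $r^\downarrow\to^*u^\downarrow$. The run $u^\downarrow=\rho_0\to\rho_1\to\cdots$ is infinite, since it could only end in $r^\uparrow$. It repeats no configuration, because $R$ is reversible and $r^\downarrow$ has no predecessor. There are finitely many zero configurations, so the run is eventually positive. It then goes around a cycle of the skeleton forever. Hence the forward phase raises an alarm, say at $\rho_t$.

No alarm occurred earlier, so each positive stretch of $\rho_1,\dots,\rho_{t-1}$ visits a leader at most once. The backward phase starts with $\mathsf{seen}$ false and does not test $\rho_t$. It therefore reaches $\rho_0$ without an alarm, and $\mathsf{seen}$ is false there.

Finally, the run $r^\downarrow\to^*\rho_0$ starts without a predecessor and ends at a zero configuration. By Lemma 4.3 it contains no lap. The backward phase reaches $r^\downarrow$ and returns $r$. ∎

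**Corollary 6.2.** *$G$ is equivalent to $A$. If $A$ has $s$ states, then $G$ has $O(s^2)$ states.*

*Proof.* By Lemma 6.1, the main loop visits the successive zero configurations of the computation of $A$. If $A$ stays positive forever, the last search does not return. If $A$ stops at a positive configuration, so does $G$. In neither case does $A$ or $G$ accept. In all other cases, $G$ accepts exactly when $A$ does.

Apart from a constant amount of information, a state of $G$ holds a state of $A$, of $R$, or of the leader test. ∎

**Bounding the Counter.** The automaton $G$ may still loop. Its advantage over $A$ is the next lemma, which covers unreachable configurations as well. Let $N$ be the number of nodes in the skeleton of $R$.

**Lemma 6.3 (Bounded excursions).** *Every configuration of $G$ that leads to a zero configuration has counter at most $4N+3$.*

*Proof.* Consider any run of $G$ through positive configurations. All its steps belong to a single search, and each iteration of the search changes the counter at most once. The run may begin and end in the middle of an iteration. In every complete iteration, however, the leader test starts on a node and so answers correctly.

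Suppose that the run contains $2N$ consecutive complete iterations of one phase. They test $2N$ consecutive nodes of the skeleton. These nodes lie on a cycle of length at most $N$, so the leader is tested twice. Since $\mathsf{seen}$ is not reset in between, an alarm occurs by the last of these iterations.

The run thus contains at most $4N$ complete iterations and two incomplete ones. It changes the counter at most $4N+2$ times, and the step into a zero configuration adds one more change. ∎

## 7 Halting and Reversibility, Proved

We can now apply the backward search.

*Proof of Theorem 1.1.* Put the given automaton in normal form, construct $G$, and orient it. Call the result $G'$, and keep the names $q_{\mathrm{in}}$ and $q_{\mathrm{acc}}$ for the copies of these states with move $(0,0)$. Let $\iota$ and $\alpha$ be the configurations at the origin with these respective states. The input is accepted exactly when $\iota\in\mathsf{tree}(\alpha)$.

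Runs of $G'$ project to runs of $G$. By Lemma 6.3, all counters in $\mathsf{tree}(\alpha)$ are at most $4N+3$, so this tree is finite.

Let $H$ be $T(G')$, with initial state $q_{\mathrm{acc}}^\downarrow$ and with the transitions from $q_{\mathrm{in}}^\downarrow$ deleted. It is reversible and has $O(s^2)$ states. By Lemma 3.2, it traverses $\mathsf{tree}(\alpha)$ until it meets the state $q_{\mathrm{in}}^\downarrow$ or reaches $\alpha^\uparrow$.

The state $q_{\mathrm{in}}$ has a transition only at the origin, so $\iota$ is the only configuration with this state that can belong to the tree. Consequently $H$ stops in $\iota^\downarrow$ if the input is accepted, and in $\alpha^\uparrow$ otherwise. Both are located at the origin. Declaring $q_{\mathrm{in}}^\downarrow$ accepting gives the original language, and declaring $q_{\mathrm{acc}}^\uparrow$ accepting gives its complement. ∎

**Running Time.** For a fixed automaton, $N=O(n)$. The tree has $O(n^2)$ configurations, so $H$ halts within $O(n^2)$ steps.

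**Corollary 7.1 (Boolean closure).** *The languages accepted by 2DCAs are effectively closed under complement, union, and intersection.*

*Proof.* The automata given by Theorem 1.1 always stop at the origin, so they can be run one after another. ∎

**Quantum Counter Automata.** Extend each injection $\delta_o$ of $H$ to a permutation of its states. Each step then applies a unitary map to the state, followed by a move determined by the new state. This is a two-way quantum one-counter automaton of the kind studied in [17]. Such automata therefore recognize every 2DCA language without error and in quadratic time.

## 8 Extension to Space-Bounded Machines

An *auxiliary counter machine* is a deterministic Turing machine with a two-way read-only input, a one-way infinite worktape, and one counter. Only the worktape is charged as space. In logarithmic space or more, the counter of a halting computation fits on the worktape. The following theorem is therefore of interest for smaller bounds.

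**Theorem 8.1.** *Let $M$ be an auxiliary counter machine that visits a finite number $\sigma(w)\geq1$ of worktape cells during its possibly infinite computation on each input $w$. There is an equivalent auxiliary counter machine that halts on every input $w$ and uses at most $\sigma(w)$ cells.*

*Proof.* For $\ell\ge1$, consider the 2DCA that simulates $M$ while keeping the first $\ell$ worktape cells and the worktape head in its state. It stops if $M$ tries to leave these cells. Let $A_\ell$ be the version that accepts when $M$ accepts. Let $B_\ell$ be the version that accepts when $M$ tries to leave the cells.

The states of both automata have names of $O(\ell)$ bits, which we order lexicographically. Their transitions are computable in space $O(\ell)$, uniformly in $\ell$.

Each construction used for Theorem 1.1 preserves these two properties. A new state consists of a bounded number of old states and a tag of constant size. A new transition is computed by evaluating old transitions, comparing states, and enumerating states to find a preimage or a sibling. Only a fixed number of constructions is applied. The halting versions of $A_\ell$ and $B_\ell$ can thus be simulated, uniformly in $\ell$, with $O(\ell)$ cells and the counter.

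As in [15], try $\ell=1,2,\dots$ in turn. Run the halting version of $A_\ell$, and accept if it accepts. Otherwise run the halting version of $B_\ell$, and reject if it rejects. If it accepts, increase $\ell$. Each simulation ends at the origin, where the next one starts.

This procedure gives the correct answer at the latest when $\ell=\sigma(w)$. It uses $O(\sigma(w))$ cells, and enlarging the worktape alphabet removes the constant factor. ∎

In particular, for every space bound, the languages accepted by auxiliary counter machines that obey the bound on all inputs are closed under complement.

## 9 Conclusions

Two-way deterministic counter automata lose no power when required to be halting and reversible. The simulation costs a quadratic number of states, and its halting version extends to every space bound. We do not know whether linearly many states suffice, as they do without a counter.

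The proof does not settle the corresponding question for two-way deterministic pushdown automata. With two stack letters, a backward tree can have infinitely many infinite branches, so Lemma 4.1 fails. The leader test also relies on the head moving along a line, which leaves open the cases of several heads, trees, and pictures.
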